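# Picard–Fuchs Equations with Varying Endpoints in Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Requiring an abelian integral with a varying endpoint to satisfy the Picard–Fuchs equation gives a nonlinear equation for the endpoint. For the Legendre family this is Picard's case of Painlevé VI. The equation is studied here for families of curves of any genus. If the periods are not all algebraic, it is strongly minimal. Unless the differential comes from an elliptic curve, every algebraic dependence between its solutions involves a dependent pair. For Euler integrals with rational, non-integer exponents, which cover all triangular Hauptmoduls, the algebraic solutions and the algebraic relations are determined completely.

## 1. Picard's solutions and their analogues

Picard's case of the sixth Painlevé equation is

$$X''=\frac12\Big(\frac1X+\frac1{X-1}+\frac1{X-t}\Big)X'^2-\Big(\frac1t+\frac1{t-1}+\frac1{X-t}\Big)X'+\frac{X(X-1)}{2t(t-1)(X-t)}. \tag{1.1}$$

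Its general solution is

$$X=t\,\mathrm{sn}^2(2A\mathbf K+2iB\mathbf K'), \tag{1.2}$$

where $t$ is the square of the modulus, $\mathbf K,\mathbf K'$ are the complete elliptic integrals, and $A,B$ are constants. Fuchs [F] interpreted (1.1) as the condition that an incomplete elliptic integral satisfy the same linear equation as the periods. There are infinitely many algebraic solutions, namely those with $A,B$ rational [M]. The addition theorem gives algebraic relations among triples of solutions, and multiplication relates each solution to infinitely many others.

Harnad [H] derived the corresponding equations for the elliptic pencils of several Hauptmoduls, all of them algebraically related to (1.1). He asked whether the construction extends to curves of higher genus, and whether the Chazy solutions of [M] have analogues there.

We attach such a *Picard equation* to any family of curves with a non-exact differential of the second kind. The simplest new examples are

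$$X''=a\,T_1+b\,T_2+c\,T_3, \tag{1.3}$$

where

$$T_1=\frac{X'}{X}\Big(X'-\frac Xt\Big),\qquad T_2=\frac{X'}{X-1}\Big(X'-\frac{X-1}{t-1}\Big),\qquad T_3=\frac1{X-t}\Big(X'-\frac Xt\Big)\Big(X'-\frac{X-1}{t-1}\Big).$$

For $a=b=c=\frac12$ this is (1.1). Theorem 1 shows that the special features of (1.1) belong to genus one. Theorem 2 lists all algebraic solutions and all algebraic relations for (1.3) with rational non-integer exponents, and for its analogues of every order.

For Painlevé VI, the algebraic solutions were classified by Lisovyy and Tykhyy [LT]. Relations between solutions of generic Painlevé equations were studied by Nagloo and Pillay [NP], and a survey of strongly minimal equations is given in [DF]. The closest earlier results on curves concern *first order* equations. They are due to Rosenlicht [Ro] and Hrushovski and Itai [HI] for constant curves, and to Rosen [Rs] and Dupuy and Freitag [DuF] for varying ones. The analogous linear theory on abelian varieties is that of Manin's kernel [Ma, Ch, BP]. A different extension of Picard's solutions, to Schlesinger systems, is given in [DS].

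In Section 2 the equations are derived and the theorems stated. Section 3 treats the relations between solutions, and Section 4 the algebraic solutions.

## 2. Inhomogeneous Picard–Fuchs equations

### 2a. Arbitrary families of curves

Let $k$ be a finite extension of $\mathbb C(t)$, let $C$ be a smooth, projective, geometrically irreducible curve over $k$, and let $x$ be a nonconstant function on $C$. Let $\omega=u\,dx$ be a non-exact differential without residues.

Write $\partial$ for the $t$-derivative at fixed $x$. It induces the Gauss–Manin connection on $H^1_{dR}(C)$. The Picard–Fuchs operator $L$ is the monic operator over $k$ of least order $r$ such that

$$Lu=\partial_xh \tag{2.1}$$

for some $h\in k(C)$, which we fix. The solutions of $L$ are the linear combinations of the periods of $\omega$. By minimality, $\omega,\partial\omega,\dots,\partial^{r-1}\omega$ are linearly independent modulo exact differentials, over $k$ and hence over any extension of $k$.

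For a moving point $P$ with $X=x(P)$, and an operator $M=\sum m_j\partial^j$, put

$$R_M(P)=\sum_j m_j\sum_{l=0}^{j-1}\frac{d^l}{dt^l}\Big[(\partial^{j-1-l}u)(P)\,X'\Big]. \tag{2.2}$$

These are the endpoint terms produced when $M$ is applied to an integral of $\omega$. The inhomogeneous Picard–Fuchs equation is therefore

$$L\int_Q^P\omega=\mathcal E(P)-\mathcal E(Q),\qquad \mathcal E(P):=h(P)+R_L(P). \tag{2.3}$$

The *Picard equation* of $(C,\omega)$ is

$$\mathcal E(P)=0. \tag{2.4}$$

It has order $r$ and leading term $u(P)X^{(r)}$. The finitely many points at which $u$ vanishes, or the expression is undefined, are not counted as solutions.

We say that $\omega$ is of *elliptic type* if, over $\bar k$, it is the pull-back of a holomorphic differential on an elliptic curve. We write $F\langle P\rangle$ for the differential field generated by $P$ over $F$.

**Theorem 1.** *Assume that the solutions of $L$ are not all algebraic. Let $F\supset k$ be any algebraically closed differential field.*

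*(i) For every solution $P$ of (2.4), the transcendence degree of $F\langle P\rangle$ over $F$ is $0$ or $r$. That is, (2.4) is strongly minimal.*

*(ii) Let $P_1,\dots,P_n$ be solutions, not algebraic over $F$, of the Picard equations of pairs $(C_i,\omega_i)$ over $k$. Suppose that each pair satisfies the assumption and that no $\omega_i$ is of elliptic type. Then the functions $X_i^{(j)}$, $0\le j<r_i$, are algebraically independent over $F$, unless some $(P_i,P_l)$ with $i\ne l$ lies on an irreducible curve $Z\subset C_i\times C_l$ over $F$ on which $\omega_l=\rho\,\omega_i$, with $\rho\in F$. If the two equations are the same, $\rho$ is a constant.*

*(iii) Suppose that $\omega$ is holomorphic and not of elliptic type, and that $L$ has no nonzero algebraic solution. Then (2.4) has finitely many algebraic solutions. Moreover, there is a nonconstant map $C\to C_0$ to a curve of genus at least two with the following property: solutions not algebraic over $F$ are independent, in the sense of (ii), whenever their images lie in distinct orbits of the finite group $\operatorname{Aut}C_0$.*

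### 2b. Euler integrals and triangular Hauptmoduls

Fix distinct $e_1,\dots,e_m\in\mathbb C$, with $m\ge2$, and let

$$u=(x-t)^{-\mu_t}\prod_{i=1}^m(x-e_i)^{-\mu_i},\qquad \mu_\infty=2-\mu_t-\sum_i\mu_i. \tag{2.5}$$

We assume that all $m+2$ exponents are rational and that none is an integer. Let $N$ be their least common denominator, and $C$ the cyclic cover of degree $N$ on which $u$ is single valued. Let $\sigma$ be the automorphism $u\mapsto\zeta u$, with $\zeta=e^{2\pi i/N}$, and let $H_\pm\subset H^1(C)$ be its eigenspaces for $\zeta^{\pm1}$. The form $\omega=u\,dx$ has no residues, since no exponent is an integer.

Define $u_+$ and $u_-$ by replacing each exponent $\mu$ at a finite point by its fractional part $\langle\mu\rangle$ and by $1-\langle\mu\rangle$, respectively. Checking orders at the branch points shows that the holomorphic differentials in $H_\pm$ are

$$g(x)\,u_\pm\,dx,\qquad \deg g<p_\pm,\qquad p_+=\sum\langle\mu\rangle-1,\quad p_-=m-p_+. \tag{2.6}$$

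Here $g$ is a polynomial and the sum runs over all $m+2$ exponents. In particular $\dim H_\pm=m$.

Put $\Pi=\prod(x-e_i)$. Expansion in powers of $x-t$ gives

$$\partial_x\big[\Pi(x)(x-t)^{1-m}u\big]=u\sum_{j=0}^m b_j(t)(x-t)^{-j},\qquad b_m=(1-m-\mu_t)\Pi(t)\ne0. \tag{2.7}$$

Since $\partial^ju=(\mu_t)_j(x-t)^{-j}u$, this is a relation (2.1) of order $m$, the Jordan–Pochhammer equation.

There is no relation of lower order. Indeed, suppose that $\partial_x(gu)$, with $g\neq0$ rational in $x$, is a combination of the $(x-t)^{-j}u$ with $j<m$. Comparing orders shows that $g$ vanishes at every $e_i$, has a pole of order at most $m-2$ at $t$, and has no other finite pole. Thus $\deg g\ge2$, whereas comparison at infinity gives $\deg g\le1$. Hence $r=m$, and the classes of $\partial^j\omega$, $j<m$, form a basis of $H_+$.

We take for $h$ the multiple of $\Pi(x)(x-t)^{1-m}u$ given by (2.7). After division by $u(P)$, equation (2.4) is rational in $t,X,\dots,X^{(m)}$. Since $\mathcal E(\sigma P)=\zeta\mathcal E(P)$, its general solution is given by

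$$\int_P^{\sigma P}\omega=\sum_{\nu=1}^m A_\nu K_\nu(t), \tag{2.8}$$

where the $K_\nu$ are a basis of solutions of $L$. It has no constant solutions, because $h(P)\neq0$.

For $m=2$ we normalize $(e_1,e_2)=(0,1)$ and write $(a,b,c,d)$ for the exponents at $0,1,t,\infty$. Then (2.7) reads

$$t(1-t)\partial^2u+\big(a+c-(a+b+2c)t\big)\partial u-c(1-d)u=\partial_x\Big[\frac{c\,x(x-1)u}{x-t}\Big]. \tag{2.9}$$

The operator is hypergeometric, with parameters $(\alpha,\beta,\gamma)=(c,1-d,a+c)$, and (2.4) becomes (1.3).

Call the exponents *symmetric* if $m=2$ and they form two pairs of equal numbers. In that case there is a Möbius involution $\iota$ exchanging branch points with equal exponents, and it is a symmetry of (1.3). Its fixed points are

$$\begin{aligned}X^2&=t&&(a=d,\ b=c),\\ (X-1)^2&=1-t&&(a=c,\ b=d),\\ (X-t)^2&=t(t-1)&&(a=b,\ c=d).\end{aligned}\tag{2.10}$$

**Theorem 2.** *Consider the Picard equation of (2.5), excluding (1.1).*

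*(i) If the exponents are symmetric, its algebraic solutions are exactly the two fixed points of $\iota$. Otherwise it has no algebraic solution.*

*(ii) Let $X_1,\dots,X_n$ be distinct non-algebraic solutions, meromorphic on a disc. In the symmetric case assume that no two are exchanged by $\iota$. Then the $mn$ functions $X_i^{(j)}$, $0\le j<m$, are algebraically independent over $\mathbb C(t)$.*

Every triangular Hauptmodul $t=f(\tau)$, arithmetic or not, comes from an irreducible hypergeometric equation with rational parameters. It therefore has a Picard equation (1.3), for which the right side of (2.8) is $(A\tau+B)K_2(f(\tau))$. Table 1 gives the result for the nine replicable cases of [H], including the five whose groups are not contained in the modular group.

**Table 1. Picard Equations of the Triangular Replicable Functions**

| Name | $(\alpha,\beta,\gamma)$ | $(a,b,c,d)$ | Genus of $C$ | Algebraic solutions |
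|---|---|---|---|---|
| 1A | $(\frac1{12},\frac1{12},\frac23)$ | $(\frac7{12},\frac5{12},\frac1{12},\frac{11}{12})$ | 11 | none |
| 2A | $(\frac18,\frac18,\frac34)$ | $(\frac58,\frac38,\frac18,\frac78)$ | 7 | none |
| 3A | $(\frac16,\frac16,\frac56)$ | $(\frac23,\frac13,\frac16,\frac56)$ | 4 | none |
| 2B | $(\frac14,\frac14,\frac12)$ | $(\frac14,\frac34,\frac14,\frac34)$ | 3 | $1\pm\sqrt{1-t}$ |
| 3B | $(\frac13,\frac13,\frac23)$ | $(\frac13,\frac23,\frac13,\frac23)$ | 2 | $1\pm\sqrt{1-t}$ |
| 4C | $(\frac12,\frac12,1)$ | $(\frac12,\frac12,\frac12,\frac12)$ | 1 | infinitely many |
| 2a | $(\frac16,\frac16,\frac23)$ | $(\frac12,\frac12,\frac16,\frac56)$ | 3 | none |
| 4a | $(\frac14,\frac14,\frac34)$ | $(\frac12,\frac12,\frac14,\frac34)$ | 2 | none |
| 6a | $(\frac13,\frac13,\frac56)$ | $(\frac12,\frac12,\frac13,\frac23)$ | 2 | none |

## 3. Algebraic relations between solutions

### 3a. Linear relations among differentials

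We follow the method of Ax [Ax] and Rosenlicht [Ro], which turns algebraic dependence into linear dependence of differentials.

Let $E=F\langle P_1,\dots,P_n\rangle$. The space $\Omega_{E/F}$ has dimension $\operatorname{trdeg}(E/F)$ over $E$, and carries the operator $D(f\,dg)=f'dg+f\,d(g')$. For a function $v$ on $C$,

$$D\big(v(P)\,dX\big)=(\partial v)(P)\,dX+d\big(v(P)X'\big).$$

Put $\xi=u(P)\,dX$, and let operators $M$ with coefficients in $F$ act through $D$. By iteration,

$$M\xi=(Mu)(P)\,dX+dR_M(P). \tag{3.1}$$

In particular $L\xi=d\mathcal E(P)=0$. If $F$ contains a basis $K_\nu$ of solutions of $L$, variation of constants gives

$$D^j\xi=\sum_\nu K_\nu^{(j)}\theta_\nu\quad(0\le j<r),\qquad D\theta_\nu=0. \tag{3.2}$$

Also, $D^j\xi$ equals $u(P)\,dX^{(j)}$ plus terms in the differentials of lower derivatives. Hence the forms $D^j\xi_i$, $j<r_i$, span $\Omega_{E/F}$.

**Lemma 1.** *Suppose that $F$ contains a basis of solutions of each $L_i$, and that $E$ has the same constants as $F$.*

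*(a) The $E$-linear relations among the $D^j\xi_i$, $j<r_i$, are spanned by relations with coefficients in $F$.*

*(b) If $X_1,\dots,X_n$ are algebraically independent over $F$, then $\operatorname{trdeg}(E/F)=\sum r_i$.*

*Proof.* Take a relation among the horizontal forms $\theta_{i,\nu}$ with minimal support and one coefficient equal to $1$. Applying $D$ shows that its coefficients are constants. Such relations span all relations, and the invertible change of basis (3.2) is defined over $F$. This proves (a).

For (b), suppose that $\sum M_i\xi_i=0$, where $M_i$ has order less than $r_i$ and coefficients in $F$. By (3.1),

$$\sum_i(M_iu_i)(P_i)\,dX_i=dg,\qquad g\in E.$$

Extend $X_1,\dots,X_n$ to a transcendence basis of $E/F$. Fix $i$, and let $F'$ be generated over $F$ by the basis elements other than $X_i$. In $\Omega_{E/F'}$ only the $i$-th term survives. Taking the trace from $E$ to $F'(C_i)$ shows that $(M_iu_i)\,dx$ is exact on $C_i$ over $F'$. The minimality of $L_i$ then gives $M_i=0$. ∎

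### 3b. Absence of new constants

**Lemma 2.** *Suppose that $F$ contains a basis of solutions of $L$, and that these are not all algebraic over $k$. Then $F\langle P\rangle$ has the same constants as $F$.*

*Proof.* Suppose not. Then $P$ is not algebraic over $F$. Let $F_1$ be the algebraic closure of the field generated by $F$ and the constants of $F\langle P\rangle$. The field $F_1\langle P\rangle$ has the same constants as $F_1$, and has transcendence degree less than $r$ over it. By Lemma 1(b), $P$ is algebraic over $F_1$.

Adjoin the new constants to $F$ one at a time, taking algebraic closures, and stop just before $P$ becomes algebraic. We may then assume that $P$ is transcendental over $F$ but algebraic over $F(w)$, for a single constant $w$.

Let $E=F(w,P)$, and let $\kappa$ be the field of constants of $F$. The constants of $E$ are linearly disjoint from $F$ over $\kappa$, so they form the function field of a curve $\Lambda$ over $\kappa$. The field $E$ is the function field of a curve over $F$, with finite maps $\pi$ to $\Lambda$ and $p$ to $C$.

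Since $\Omega_{E/F}=E\,dw$ and $D\,dw=0$, the horizontal forms $\theta_\nu$ are differentials on $\Lambda$ over $\kappa$. By (3.2),

$$p^*\omega=\pi^*\theta,\qquad\theta=\sum K_\nu\theta_\nu.$$

The form $\theta$ has no residues, since $\omega$ has none. Hence $[\omega]$ lies in the image of $p_*\pi^*:H^1_{dR}(\Lambda)\to H^1_{dR}(C)$.

This map is induced by a homomorphism between the Jacobians. Both Jacobians are defined over the algebraic closure $k_1$ of $k\kappa$, and by Chow's rigidity theorem so is the homomorphism. It is compatible with the Gauss–Manin connections, and $\Lambda$ is a constant curve. Therefore

$$[\omega]=\sum g_s\epsilon_s,$$

with $g_s\in k_1$ and with linearly independent horizontal classes $\epsilon_s$.

An operator annihilates $[\omega]$ exactly when it annihilates every $g_s$, so the $g_s$ span the solutions of $L$. Thus $L$ has a finite differential Galois group over $k\kappa$, and hence over $k$. This contradicts the hypothesis. ∎

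### 3c. Reduction to pairs

We use Weierstrass's theorem [K]: an analytic function element with an algebraic addition theorem is an algebraic function of $z$, of some $e^{\lambda z}$, or of some $\wp(z)$.

**Lemma 3.** *Let $\omega_1,\omega_2,\omega_3$ be non-exact differentials without residues on curves $C_1,C_2,C_3$ in characteristic zero. Suppose that $\omega_1+\omega_2+\omega_3=0$ on an irreducible surface $Y\subset C_1\times C_2\times C_3$ that dominates each $C_i\times C_l$. Then $\omega_3$ is of elliptic type.*

*Proof.* By the Lefschetz principle we may work over $\mathbb C$. Near a general point of $Y$, the integrals $z_i=\int\omega_i$ are local coordinates on the curves, and $Y$ is given by $z_1+z_2+z_3=0$. Write $x_i=\psi_i(z_i)$ and $\psi(z)=\psi_3(-z)$.

Then $\psi(z_1+z_2)$ is algebraic over $\mathbb C(\psi_1(z_1),\psi_2(z_2))$. Setting $z_2=0$, and then $z_1=0$, shows that $\psi_1$ and $\psi_2$ are algebraic over $\mathbb C(\psi)$. Hence $\psi$ has an algebraic addition theorem.

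It follows that, on a finite cover of $C_3$, the form $\omega_3$ is the pull-back of an invariant differential on $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. Summing over the fibres of the cover with the group law, the same holds on $C_3$ itself. In the first case $\omega_3$ would be exact, and in the second it would have residues. ∎

*Proof of Theorem 1(i) and (ii).* Choose an algebraically closed differential extension $\hat F$ of $F$ containing bases of solutions of the $L_i$. Since $F$ is algebraically closed, $E\otimes_F\hat F$ is a differential domain, and passing to its fraction field preserves all the transcendence degrees in question. We may therefore replace $F$ by $\hat F$. A relation of the asserted form between a pair descends to the original field, because the locus of the pair is defined there.

Apply Lemma 2 successively over the algebraic closures of the fields $F\langle P_1,\dots,P_{i-1}\rangle$. This shows that $E$ has no new constants, so Lemma 1 applies. Its part (b), with $n=1$, proves (i).

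For (ii), suppose that $\operatorname{trdeg}(E/F)<\sum r_i$. By Lemma 1(b) the $X_i$ are algebraically dependent. Pass to a minimal dependent subset, still denoted $X_1,\dots,X_n$. It has $n\ge2$.

The differential of the relation among the $X_i$ is an $E$-linear relation involving only $\xi_1,\dots,\xi_n$. By Lemma 1(a) there is such a relation over $F$:

$$f_1\xi_1+\dots+f_n\xi_n=0. \tag{3.3}$$

Every $f_i$ is nonzero, by minimality. If $n\ge3$, regard $X_4,\dots,X_n$ as parameters. The locus of $(P_1,P_2,P_3)$ is then a surface as in Lemma 3, for the forms $f_i\omega_i$, and $\omega_3$ is of elliptic type. This is excluded. So $n=2$, and (3.3) says that $\xi_2=\rho\,\xi_1$ with $\rho\in F$.

If the two equations are the same, $L\circ\rho-\rho L$ annihilates $\xi_1$. Its order is less than $r$, so it vanishes by (i). Its coefficient of $\partial^{r-1}$ is $r\rho'$, and hence $\rho$ is constant. ∎

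### 3d. The relations between pairs

*Proof of the second assertion of Theorem 1(iii).* Let $\mathcal A$ be the quotient of the Jacobian by the largest abelian subvariety on which $\omega$ vanishes. There is a map $\phi:C\to\mathcal A$ with $\omega=\phi^*\varpi$, where the invariant form $\varpi$ vanishes on no nonzero abelian subvariety. Since $\omega$ is not of elliptic type, $\dim\mathcal A\ge2$. The normalization $C_0$ of $\phi(C)$ therefore has genus at least two.

Compose $\phi$ with an isogeny so that this genus is as small as possible. By the Riemann–Hurwitz formula, every further isogeny is then birational on $\phi(C)$.

Let $Z$ be a curve as in (ii). Its image in $\mathcal A\times\mathcal A$ generates a translate of an abelian subvariety on which $\varpi_2=\rho\varpi_1$. Both projections of this subvariety are surjective, and they have finite kernel by the property of $\varpi$. Hence

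$$s\,\phi(P_2)=\psi(\phi(P_1))+\text{const}$$

for a positive integer $s$ and an isogeny $\psi$. Both sides are birational images of $C_0$. So the images of $P_1$ and $P_2$ in $C_0$ differ by an automorphism. ∎

*Proof of Theorem 2(ii).* First, $\omega$ is not of elliptic type. If it were, $H_+$ would be the pull-back of the first cohomology of an elliptic curve. Then $m=2$, and the cup product would be nondegenerate on $H_+$. Since $\sigma$ preserves the cup product, this forces $N=2$. As $\omega$ would also be holomorphic, all four exponents would be $\frac12$.

Take $F=\overline{\mathbb C(t)}$. The conclusion of Theorem 1(ii) holds even if all solutions of $L$ are algebraic. In that case $F$ already contains them, and meromorphic functions introduce no new constants, so Lemma 2 is not needed.

Suppose then that $(P_1,P_2)$ lies on a curve $Z$, with projections $\pi_1,\pi_2$, such that $\pi_2^*\omega=\rho\,\pi_1^*\omega$ for some $\rho\in\mathbb C^*$. Differentiating in $t$, and then conjugating at a general value of $t$, gives

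$$\pi_2^*=\rho\,\pi_1^*\ \text{ on }H_+,\qquad \pi_2^*=\bar\rho\,\pi_1^*\ \text{ on }H_-. \tag{3.4}$$

For holomorphic differentials these are equalities of forms. If $p_+\ge2$ or $p_-\ge2$, then $x$ is a ratio of two holomorphic differentials in one eigenspace, by (2.6). Hence $X_1=X_2$.

Otherwise $m=2$ and $p_+=p_-=1$. By (3.4), the correspondence $Z$ multiplies

$$u_+u_-\,dx^2=\frac{dx^2}{x(x-1)(x-t)}$$

by $|\rho|^2$. It therefore multiplies $G=u^2x(x-1)(x-t)$ by a constant. Put $x=t\,\mathrm{sn}^2z$. A branch of $Z$ has the form $z\mapsto\pm|\rho|z+z_0$, and this map preserves the meromorphic form $d\log G$ on the $z$-plane.

The poles of this form lie at half-periods. The residues on the four classes are $2(1-2a)$, $2(1-2b)$, $2(1-2c)$ and $2(1-2d)$, which are not all zero. So the poles form a nonempty, discrete, doubly periodic set. Its invariance forces $|\rho|=1$ and makes $z_0$ a half-period.

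Thus $Z$ acts on $x$ either as the identity or as an involution permuting $0,1,t,\infty$ in pairs. In the second case the residues must be preserved, so the exponents are symmetric and the involution is $\iota$. ∎

## 4. Algebraic solutions

Algebraic solutions are sections of the family over some smooth algebraic curve $S$, étale over the $t$-line. Let $\Sigma$ be a finite union of disjoint sections. We use two facts from Hodge theory.

1. The local system $H^1(C_t)$ is semisimple [D].
2. The monodromy invariants of $H^1(C_t,\Sigma_t)$, of its dual, and of tensor products of such variations, form a constant sub-variation of mixed Hodge structure. This is the theorem of the fixed part [SZ, An].

### 4a. Finiteness for holomorphic differentials

*Proof of the first assertion of Theorem 1(iii).* The main step is a form of Chai's refinement [Ch, BP] of Manin's theorem, and we include the argument.

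Let $P,Q$ be distinct algebraic solutions. By (2.3) there is a locally flat complex relative cycle, with boundary $P-Q$, over which the integral of $\omega$ vanishes identically. Let $V$ be the local system spanned by the derivatives of $[\omega]$. Monodromy changes the relative cycle by absolute cycles that annihilate $V$. Hence

$$H^1(C_t,\{P,Q\})\longrightarrow H^1(C_t) \tag{4.1}$$

splits over $V$.

Consider the endomorphisms of the local system $H^1(C_t)$ that lift through (4.1). By the theorem of the fixed part they form a constant rational Hodge structure. The sum $H_0$ of their images is therefore a rational sub-variation. By semisimplicity, $H_0\otimes\mathbb C$ contains $V$, and (4.1) splits over $H_0$. Since $H_0$ is the cohomology of a quotient of the Jacobian through which $\omega$ factors, it contains $H^1(\mathcal A)$, with $\mathcal A$ as in Section 3d.

Thus a multiple of the section $\phi(P)-\phi(Q)$ has a single-valued logarithm. The variety $\mathcal A$ has no isotrivial abelian subvariety, since the periods of $\varpi$ on it would give nonzero algebraic solutions of $L$. Manin's theorem of the kernel [Ma] now says that this section is torsion.

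By Raynaud's theorem [R], a curve in an abelian variety that is not a translate of an elliptic curve contains only finitely many torsion points. Fixing $Q$, there are finitely many $P$. ∎

For Teichmüller curves, the corresponding finiteness argument is due to Möller [Mo].

### 4b. Euler integrals: reduction to Picard's equation

We now prove Theorem 2(i). Let $X$ be an algebraic solution. Lift it to a section $P$, and let $\Sigma$ be the orbit of $P$ under $\sigma$.

By (2.8) there is a locally flat complex relative cycle with boundary $\sigma P-P$ on which $\omega$ vanishes identically. Let $\Gamma$ be its component in the $\zeta$-eigenspace of $\sigma$. Monodromy changes $\Gamma$ by an absolute cycle in this eigenspace that annihilates all $\partial^j\omega$. These forms span $H_+$, so that cycle is zero. Thus $\Gamma$ is invariant, and so is its complex conjugate $\bar\Gamma$.

The boundary map sends the invariants of $H_1(C_t,\Sigma_t)$ to the divisors supported on $\Sigma$, which are of type $(0,0)$. It is a morphism of mixed Hodge structures, so it is strict. We may therefore replace $\Gamma$ and $\bar\Gamma$ by invariant classes with the same boundaries that lie in the level-zero part of the Hodge filtration. That part is the annihilator of the holomorphic differentials. Consequently there are flat absolute cycles $\delta_\pm$ such that

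$$\int_P^{\sigma P}\eta=\int_{\delta_\pm}\eta\qquad\text{for every holomorphic }\eta\in H_\pm. \tag{4.2}$$

Suppose that $p_\pm\ge2$ for one of the signs. Then $\eta=(x-t)u_\pm dx$ is holomorphic, and so is $\partial\eta$, which is a constant multiple of $u_\pm dx$. Differentiate (4.2) for $\eta$ and subtract (4.2) for $\partial\eta$. Only the endpoint term remains:

$$(\zeta^{\pm1}-1)(X-t)\,u_\pm(P)\,X'=0.$$

So $X$ is constant, which we saw is impossible. This proves the assertion for all $m\ge3$.

In the remaining case $m=2$ and $p_+=p_-=1$. By (4.2) and (2.8), $X$ satisfies (1.3) with the exponents $(\langle a\rangle,\langle b\rangle,\langle c\rangle)$, and also with $(1-\langle a\rangle,1-\langle b\rangle,1-\langle c\rangle)$. The right side of (1.3) is linear in the exponents. Averaging the two equations shows that $X$ *also satisfies Picard's equation* (1.1). Linearity in the parameters was used in a similar way for Painlevé VI in [BG].

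### 4c. Solutions shared with Picard's equation

We now know that $X$ has the form (1.2), with $A,B$ rational. Subtracting (1.1) from (1.3) gives

$$(a-\tfrac12)T_1+(b-\tfrac12)T_2+(c-\tfrac12)T_3=0. \tag{4.3}$$

Suppose that some branch of $X$ has $2B\notin\mathbb Z$. By periodicity and evenness we may take $0<B<\frac12$. Let $q\sim t/16$ be the nome. The Fourier series of $\mathrm{sn}$ gives, as $t\to0$,

$$X\sim-4e^{-2\pi iA}q^{1-2B}.$$

So the Puiseux series of $X$ begins with a multiple of $t^\lambda$, where $\lambda=1-2B\in(0,1)$. It follows that

$$T_1\sim T_3\sim\lambda(\lambda-1)\frac X{t^2},\qquad T_2=O\Big(\frac{X^2}{t^2}\Big).$$

Equation (4.3) then forces $a+c=1$.

Hence, if $a+c\ne1$, every branch has $2B\in\mathbb Z$. Continuation around $t=1$ replaces $(A,B)$ by $(A,B\pm2A)$, so $4A\in\mathbb Z$ as well. Points of order at most two are not solutions. Thus $X$ is the abscissa of a point of order four on the Legendre curve, that is, one of the six functions in (2.10).

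The substitutions $(X,t)\mapsto(1-X,1-t)$ and $(X,t)\mapsto(1/X,1/t)$, applied to the integral (2.8), exchange $a$ with $b$ and $a$ with $d$, respectively. They also permute those six functions. So the same conclusion holds if $b+c\ne1$ or $d+c\ne1$. If all three sums equal $1$, then all four exponents are $\frac12$, which is excluded. Therefore $X$ is one of the functions (2.10).

Finally, for $X^2=t$ one finds

$$X''=T_1=-\frac1{4X^3},\qquad T_2=\frac{X}{X+1}\,T_1,\qquad T_3=\frac1{X+1}\,T_1.$$

Equation (1.3) therefore holds exactly when $a+b=a+c=1$, that is, when $a=d$ and $b=c$. The other two lines of (2.10) follow by the substitutions above. This completes the proof of Theorem 2. ∎

### 4d. Torsion points

**Corollary.** *Let $f\in\mathbb C[x]$ be separable of degree $m\ge2$, and let $t\in\mathbb C$ be transcendental over the field generated by its coefficients. Suppose that $\gcd(N,m+1)=1$ and that the curve $y^N=(x-t)f(x)$ has genus at least two. Then $P-\infty$ is torsion in the Jacobian only if $y(P)=0$ or $P=\infty$.*

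*Proof.* If $P-\infty$ is torsion, so is $\sigma P-P$. Since $t$ is transcendental, $P$ extends to an algebraic section with the same property. One of the forms $u_\pm dx$ is holomorphic, and its integral from $P$ to $\sigma P$ is a rational combination of periods. Unless $P$ is a ramification point, $x(P)$ is then an algebraic solution of the Picard equation of that form.

All the exponents at finite points are equal. They can therefore be symmetric only if $m=N=2$, which is the case of genus one. Theorem 2(i) gives a contradiction. ∎

Poonen and Stoll [PS] proved this for $N=2$, and Arul [Ar] for general $N$, assuming that *all* the finite branch points are algebraically independent. Here one transcendental branch point suffices.

We end with three remarks.

1. **Chazy solutions.** In the variables $1/X$ and $Y=X'/X$, equation (1.3) extends regularly to the invariant line $1/X=0$. There it becomes
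$$Y'=(1-d)Y^2-\Big(\frac{a+c}t+\frac{b+c}{t-1}\Big)Y+\frac c{t(t-1)}.$$
The solutions are $Y=K'/((d-1)K)$, where $K$ solves the hypergeometric equation of (2.9). In Picard's case, the Chazy solutions of [M] are rational functions of $t$ and this $Y$. An analogous one-parameter family thus exists at the boundary for every triangular Hauptmodul. By Theorem 1(i), no such family occurs among the solutions themselves: no non-algebraic solution satisfies a first order algebraic equation over $\mathbb C(t)$.

2. **Movable singularities.** Near a point where $X$ meets a branch point $e$ with exponent $\mu<1$, a generic solution of (1.3) behaves like $X-e\sim\text{const}\cdot(t-t_0)^{1/(1-\mu)}$. So these equations do not in general have the Painlevé property, although (2.8) solves them by quadratures.

3. **Open cases.** We have not treated irrational exponents or differentials with residues. The further question in [H], whether these constructions give new Frobenius manifolds, is not addressed here.
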